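\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\sc Massless Towers and Negative Norms\\[6pt] in a 4D IIB Flux Vacuum}

\vspace{24pt}
{\sc\large Abstract}
\end{center}

\noindent
We determine in closed form, for all toroidal momenta $\mathbf k$, the massless fermions of the non--supersymmetric type--IIB vacua of Mourad and Sagnotti, whose internal space is an interval times a five--torus. The earlier analysis, restricted to $\mathbf k=0$, found the fermions of $N=4$ supergravity with five vector multiplets. With the same boundary conditions, we show that \emph{every} $\mathbf k\neq0$ hosts four massless gravitini and sixteen massless spinors. For $\mathbf k=0$, only four of the five vector multiplets are normalizable. No other constant Lorentz--invariant boundary projection leaves a finite number of light gravitini. We also count exactly the negative directions of the gravitino norm on constrained initial data supported away from the singularities. There are eight or twelve for each momentum, and for $\mathbf k=0$ their number is that of the components of the missing quartet of spinors. Consequently, the linearized gravitino has no canonical quantization with a positive norm in these vacua, \emph{whatever the boundary conditions}.

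\tableofcontents

\section{\sc Introduction and Summary}

String vacua react strongly to the breaking of supersymmetry (see~\cite{review} for a review). One possible outcome, exemplified by the Dudas--Mourad solutions~\cite{dm}, is that an internal direction closes into a finite interval with singular ends. The lower--dimensional spectrum then depends on boundary conditions, whose choice is particularly delicate for chiral fermions~\cite{bdy}.

Mourad and Sagnotti found a simple example of this behavior in type--IIB supergravity~\cite{profiles,I}. A five--form flux through a torus $T^5$ supports a warped four--dimensional Minkowski space with a constant dilaton, a finite Planck mass and no supersymmetry. In~\cite{I} they studied its fermions, projected at the ends of the interval by the matrix
\begin{equation}
\Lambda=\gamma^{0123}\,i\sigma_2\ .
\end{equation}
They concluded that identical projections at the two ends leave four gravitini and 24 spinors massless, as in $N=4$ supergravity with five vector multiplets. Their analysis was confined to vanishing toroidal momentum, on the premise that all other sectors are massive. Subsequent work dealt with the sources at the ends~\cite{orient} and with the bosons~\cite{II}, and the latter paper takes this fermionic spectrum as its starting point. To our knowledge, the fermions with $\mathbf k\neq0$ have not been examined.

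Here we solve the massless equations for all $\mathbf k$, and we determine the signature of the norm defined by the ten--dimensional action. The results extend those of~\cite{I}, and also correct them in two respects.

Section~\ref{sec:bg} describes the background, the Fermi equations and the norm. In Section~\ref{sec:massless} we find a gauge in which the coupled spin--$\frac12$ equations are solved by quadratures. With the boundary conditions of~\cite{I}, the massless modes of finite positive norm are
\begin{equation}\label{main1}
\begin{aligned}
&\mathbf k=0: &&\text{4 gravitini and 20 spinors},\\
&\text{each }\mathbf k\neq0: &&\text{4 gravitini and 16 spinors},
\end{aligned}
\end{equation}
counted as Weyl or Majorana fields. There are thus infinitely many massless fermions. On the other hand, the singlet quartet that was proposed in~\cite{I} as a candidate for the goldstini has infinite norm. The classification extends to any compact Ricci--flat spin manifold in place of $T^5$.

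In Section~\ref{sec:local} we show that a different projection does not remove the towers. For all constant Lorentz--invariant projections, there are infinitely many gravitini below any positive mass. This includes the option of opposite projections at the two ends, also put forward in~\cite{I}.

Section~\ref{sec:ghost} makes no use of boundary conditions. We consider gravitino initial data that satisfy the supersymmetry constraint and vanish near both ends. For any spatial momentum $\mathbf p\neq0$, the norm on these data has exactly
\begin{equation}\label{main2}
n_-=\begin{cases}8 & \text{if }\ \rho\,|\mathbf k|\le\sqrt{10}/8\ ,\\ 12 & \text{if }\ \rho\,|\mathbf k|>\sqrt{10}/8\end{cases}
\end{equation}
complex negative directions, where $\rho$ is the parameter that sets the length of the interval. For $\mathbf k=0$, negative--norm data can be confined to a weakly curved region, and they disappear in the supersymmetric limit.

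Several ingredients have precedents elsewhere. Infinitely many zero modes are known to occur for Dirac operators with ``zigzag'' boundary conditions~\cite{schmidt,holzmann}. Zero modes with $\mathbf k\neq0$ were noticed in a bosonic sector in~\cite{II}, although there different levels require different boundary conditions. The topological step in Section~\ref{sec:local} is the Atiyah--Bott obstruction to local elliptic boundary conditions~\cite{ab}, and is related to the origin of Fermi arcs~\cite{wittentop}. The identity that turns the norm of a gauge transformation into a surface term underlies the spinorial proofs of positive energy~\cite{dt,witten,nester}. Hack and Schenkel~\cite{hs} studied the positivity of the Rarita--Schwinger norm as a condition for quantization, and showed that it can fail on a flat spatial torus. Finally, a ghost--like goldstino was found by Gherghetta and Pomarol~\cite{gp} in a warped model where supersymmetry is broken by boundary conditions.

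Section~\ref{sec:concl} contains our conclusions, and Appendix~\ref{app} collects the $\gamma$--matrix computations.

\section{\sc The Background and the Fermi Equations}\label{sec:bg}

\subsection{\sc The Background Profiles}

The vacua of~\cite{I} with a finite Planck mass have the metric
\begin{equation}
ds^2=e^{2A}\left(dx^2+dz^2\right)+e^{2C}dy^2\ ,\qquad dz=e^{3A+5C}dr\ ,
\end{equation}
where
\begin{equation}
e^{-4A}=2H\rho\,\sinh\frac r\rho\ ,\qquad A+C=-\frac{t_0\,r}{4\rho}\ ,\qquad t_0=\frac{2}{\sqrt{10}}\ .
\end{equation}
The five--form is $H\,dy^1\wedge\dots\wedge dy^5$ plus its dual, with $H>0$. The $y^i$ have period $2\pi R$, so that $\mathbf k\in\mathbb Z^5/R$, and $0<r<\infty$ corresponds to a finite range $0<z<z_m$. We shall use the three functions
\begin{equation}
t=\tanh\frac{r}{2\rho}\ ,\qquad
\Omega=\frac1{4\rho}\frac{dr}{dz}=\frac{e^{5t_0r/4\rho}}{4z_0\sqrt{\sinh(r/\rho)}}\ ,\qquad
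\xi=\frac{\rho}{t_0}\left(1-e^{-t_0r/\rho}\right),
\end{equation}
where $z_0=(2H\rho^3)^{1/2}$. A subscript $z$ on a background quantity denotes a derivative, and $\xi_z=e^{A-C}$. The fermions couple to
\begin{equation}\label{acw}
\begin{gathered}
a\equiv A_z=-\frac\Omega2\left(\frac1t+t\right),\qquad c\equiv C_z=-a-t_0\Omega\ ,\\
w\equiv\frac H2\,e^{A-5C}=\frac\Omega2\left(\frac1t-t\right)=\frac14\,\partial_z\log t\ ,
\end{gathered}
\end{equation}
where $w$ is called ${\cal W}_5$ in~\cite{I}. These functions satisfy
\begin{equation}\label{bgeq}
\begin{gathered}
a_z=4w^2-(3a+5c)\,a\ ,\qquad c_z=-4w^2-(3a+5c)\,c\ ,\qquad w_z=(a-5c)\,w\ ,\\
3a^2+10\,ac+5c^2+2w^2=0\ .
\end{gathered}
\end{equation}

All questions of convergence will be settled by the following properties. The function $\xi$ is bounded, and the integrals $\int dz\,t^{\pm1/2}$ are finite. The function $\Omega$ has a positive lower bound and diverges at both ends, as $t^{-1/2}$ at the origin. Finally, $\Omega\,dz=dr/4\rho$.

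\subsection{\sc Field Equations and Gauge Invariance}

The signature is mostly plus and all $\gamma$--matrices are flat, with $\gamma_r$ pointing along the interval. We let $\slashed\partial=\gamma^\mu\partial_\mu$. The matrix $\Lambda$ anticommutes with $\gamma_\mu$ and commutes with $\gamma_r$ and $\gamma_i$, and superscripts $\pm$ refer to its eigenvalues. Except in Section~\ref{sec:local}, we combine each Majorana--Weyl doublet into one Weyl spinor with 16 complex components. Each eigenspace of $\Lambda$ is then a quartet of four--dimensional Weyl spinors, and modes with different $\mathbf k$ are independent.

Let $\varphi_M$ and $\hat\lambda$ be the frame components of the gravitino $\psi_M$ and the dilatino $\lambda$, multiplied by $e^{2A+5C/2}$. Let $\epsilon$ be the supersymmetry parameter multiplied by $e^{A+5C/2}$. For fields proportional to $e^{i\mathbf k\cdot\mathbf y}$, the transformations in Appendix A of~\cite{I} become $\delta\varphi_M=d_M\epsilon$ and $\delta\hat\lambda=0$, with
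\begin{equation}\label{d}
d_\mu=\partial_\mu+\tfrac12\gamma_\mu\gamma_r\,\alpha\ ,\qquad
d_z=\partial_z+\omega\ ,\qquad
d_i=i\xi_zk_i+\tfrac12\gamma_i\gamma_r\,\beta\ ,
\end{equation}
where
\begin{equation}\label{alpha}
\alpha=a+w\Lambda=-\Omega\,t^{\Lambda}\ ,\qquad
\beta=c-w\Lambda=\Omega\left(t^\Lambda-t_0\right),\qquad
\omega=\tfrac12w\Lambda-a-\tfrac52c\ .
\end{equation}
The gravitino field strength is $F_{MN}=d_M\varphi_N-d_N\varphi_M$, except that $F_{zi}=-F_{iz}$ contains the additional term $(c-a)\varphi_i$, which comes from the vielbein. The field equations are
\begin{gather}
\gamma^{MNP}F_{NP}=0\qquad\Longleftrightarrow\qquad\gamma^MF_{MN}=0\ ,\label{RS}\\
\left(\gamma_r\slashed\partial+\partial_z+w\Lambda+\xi_zK\right)\hat\lambda=0\ ,\label{dil}
\end{gather}
where
\begin{equation}\label{K}
K=K(\mathbf k)=i\gamma_r\gamma^ik_i\ ,\qquad K^\dagger=K\ ,\qquad K^2=\mathbf k^2\ ,\qquad[K,\Lambda]=0\ .
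\end{equation}
In Appendix~\ref{app:gauge} we verify that eq.~\eqref{RS} has the flux couplings of~\cite{I} and is gauge invariant.

\subsection{\sc The Norm and the Constraint}

Consider a mode with spatial momentum $\mathbf p$. The index $b=1,2,3$ labels the non--compact spatial directions, $T=(b,i)$ the eight spatial directions orthogonal to the interval, and $I=(T,z)$ all nine. The time derivatives in the Rarita--Schwinger action define the norm
\begin{equation}\label{Q}
Q(\varphi,\varphi)=\int dz\ q(\varphi,\varphi)\ ,\qquad
q(\varphi,\varphi)=\sum_I|\varphi_I|^2-\left|\gamma^I\varphi_I\right|^2\ ,
\end{equation}
where our rescaling has absorbed the spatial measure $e^{4A+5C}$. The norm of the dilatino is $\int dz\,|\hat\lambda|^2$. Separating the $\gamma$--trace of $\varphi_T$,
\begin{equation}
Y=\gamma_r\gamma^T\varphi_T\ ,\qquad\varphi_T=\varphi^\circ_T+\tfrac18\gamma_T\gamma_rY\ ,\qquad\gamma^T\varphi^\circ_T=0\ ,
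\end{equation}
one finds
\begin{equation}\label{q}
q(\varphi,\varphi)=\sum_T|\varphi^\circ_T|^2-\tfrac78|Y|^2-2\,{\rm Re}\ \varphi_z^\dagger Y\ .
\end{equation}
A gauge transformation shifts $Y$ by $M\epsilon$, where $M$ is the Hermitian $16\times16$ matrix
\begin{equation}\label{M}
M=\gamma_r\gamma^Td_T=\tfrac12(3a+5c)-w\Lambda+\xi_zK+P\ ,\qquad P=i\gamma_r\gamma^bp_b\ .
\end{equation}
The time component of the first form of eq.~\eqref{RS} is a constraint on initial data. As shown in Appendix~\ref{app:constraint}, it reads
\begin{equation}\label{C}
{\cal C}\varphi\equiv\left(\partial_z-\omega-\tfrac78M\right)Y-M\varphi_z+d_T^\dagger\varphi^\circ_T=0\ .
\end{equation}
Eqs.~\eqref{q} and \eqref{C} imply the identity
\begin{equation}\label{green}
q(d\epsilon,\varphi)=\epsilon^\dagger\,{\cal C}\varphi-\partial_z\left(\epsilon^\dagger Y\right).
\end{equation}
Gauge invariance gives ${\cal C}(d\epsilon)=0$, so that in particular
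\begin{equation}\label{nester}
q(d\epsilon,d\epsilon)=-\,\partial_z\left(\epsilon^\dagger M\epsilon\right).
\end{equation}
This is the Witten--Nester identity~\cite{witten,nester} for the present background.

\section{\sc Four--Dimensional Massless Fermi Modes}\label{sec:massless}

As in~\cite{I}, a massless mode of spin $\frac32$ involves only a $\gamma$--traceless $\varphi_\mu$, with $\slashed\partial\varphi_\mu=0$. A massless mode of spin $\frac12$ has
\begin{equation}\label{ansatz}
\varphi_\mu=\partial_\mu\zeta+\gamma_\mu\chi\ ,
\end{equation}
and $\zeta$, $\chi$, $\varphi_z$, $\varphi_i$ and $\hat\lambda$ are all annihilated by $\slashed\partial$. We work with plane waves of nonzero null momentum. A mode is \emph{normalizable} if $\varphi_I$ and $\hat\lambda$ are square integrable in $z$.

The boundary conditions of~\cite{I} remove $\psi_\mu^-$, $\psi_r^+$, $\psi_i^+$ and $\lambda^+$ at the ends. Since the ends are singular, we only assume the weaker conditions
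\begin{equation}\label{bc}
t^{1/4}\varphi_\mu^-\to0\ ,\qquad t^{1/4}\varphi_i^+\to0\ ,\qquad t^{1/4}\hat\lambda^+\to0\qquad\text{as }z\to0,\,z_m\ .
\end{equation}
In all the modes that survive, the four components above vanish identically, so that a stronger reading of the boundary conditions leads to the same spectrum. We call a mode \emph{admissible} if it is normalizable and satisfies eq.~\eqref{bc}. For the modes~\eqref{ansatz}, the components of $\varphi_\mu$ transverse to the momentum isolate $\chi$. Hence admissibility requires that $\chi$ and $\zeta$ be separately square integrable, and that $t^{1/4}\zeta^-$ and $t^{1/4}\chi^+$ vanish at the ends.

\subsection{\sc Spin--$\frac32$ Modes}

For a $\gamma$--traceless and divergence--free $\varphi_\mu$ of any mass, eq.~\eqref{RS} reduces to (Appendix~\ref{app:modes})
\begin{equation}\label{eq32}
\left(\gamma_r\slashed\partial+{\cal T}\right)\varphi_\mu=0\ ,\qquad{\cal T}=\partial_z-w\Lambda+\xi_zK\ .
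\end{equation}
Since $K$ and $\Lambda$ commute, the general massless solution is $t^{\Lambda/4}e^{-\xi K}\,\Xi_\mu(x)$. The boundary conditions set $\Xi_\mu^-=0$ and do not restrict $\Xi_\mu^+$. One is left with
\begin{equation}\label{sol32}
\varphi_\mu=t^{1/4}\,e^{-\xi K}\,\Xi_\mu^+(x)\,e^{i\mathbf k\cdot\mathbf y}\ ,
\end{equation}
which is normalizable because $\xi$ is bounded. There is thus a quartet of massless gravitini \emph{for every} $\mathbf k$.

The usual Kaluza--Klein expectation fails because toroidal momentum does not mix the two eigenspaces of $\Lambda$. Its effect can be compensated by a real exponential along the interval, which the boundary conditions allow. For large $|\mathbf k|$, two members of the quartet are localized at each end.

The helicity--$\frac32$ polarizations of eq.~\eqref{sol32} have positive norm. The longitudinal ones, $\Xi_\mu=\partial_\mu\zeta_0$, have zero norm, and as in~\cite{I} we do not count them as additional particles.

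\subsection{\sc Spin--$\frac12$ Modes from the Gravitino}\label{sec:half}

A gauge transformation acts on the fields in eq.~\eqref{ansatz} as $\delta\zeta=\epsilon$, $\delta\chi=\frac12\gamma_r\alpha\epsilon$. In~\cite{I} it was used to remove $\zeta$. However, for finite $\rho$ the matrix $\alpha$ of eq.~\eqref{alpha} is invertible, and one can remove $\chi$ instead. This leads to the gauge--invariant variables
\begin{equation}\label{inv}
\theta=\gamma_r\zeta-2\alpha^{-1}\chi\ ,\qquad
\tilde\varphi_{z,i}=\varphi_{z,i}-d_{z,i}\left(2\alpha^{-1}\gamma_r\chi\right).
\end{equation}
We use them only to solve the bulk equations, and impose admissibility on the original fields. Letting $u=\gamma_r\tilde\varphi_z$ and $S=\gamma^i\tilde\varphi_i$, we show in Appendix~\ref{app:modes} that eq.~\eqref{RS} is equivalent to $u=S$ together with
\begin{align}
\left(\partial_z+w\Lambda+\xi_zK\right)S&=4(a+c)\,S\ ,\label{eS}\\
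\left(\partial_z-w\Lambda-\xi_zK\right)\theta&=2S\ ,\label{eth}\\
\left(\partial_z+w\Lambda+\xi_zK\right)\tilde\varphi_j&=2i\,\xi_zk_j\,\gamma_rS\ .\label{ej}
\end{align}
This system is triangular, and its two $\Lambda$ components decouple.

\subsubsection{\sc Modes with $\Lambda=-1$}

Eq.~\eqref{eS} gives $S=e^{-t_0r/\rho}\,t^{1/4}e^{-\xi K}S_0$, with $S_0$ independent of $z$. Eq.~\eqref{eth} then becomes
\begin{equation}\label{quad}
\partial_z\left(t^{1/4}e^{-\xi K}\theta\right)=2\,e^{-t_0r/\rho}\,t^{1/2}\,e^{-2\xi K}\,S_0\ .
\end{equation}
The right--hand side is integrable, so that $t^{1/4}\theta$ has a finite limit at each end. Suppose that one of these limits is not zero. Since $t^{1/4}\zeta\to0$ and $\chi=\frac12\alpha(\gamma_r\zeta-\theta)$, near that end $|\chi|$ is bounded from below by a positive multiple of $\Omega\,t^{-5/4}$. But
\begin{equation}\label{div}
\int dz\ \Omega^2\,t^{-5/2}=\frac1{4\rho}\int dr\ \Omega\,t^{-5/2}
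\end{equation}
diverges at both ends, and the mode would not be normalizable. Both limits must therefore vanish, and integrating eq.~\eqref{quad} gives
\begin{equation}
\left[\int_0^{z_m}dz\ e^{-t_0r/\rho}\,t^{1/2}\,e^{-2\xi K}\right]S_0=0\ .
\end{equation}
The matrix within brackets is positive definite. Hence $S_0=0$, and then $\theta=0$ and $\tilde\varphi_z=0$.

Eq.~\eqref{ej} is now homogeneous. Since $[\gamma^j,K]=-2i\gamma_rk^j$, its $\gamma$--trace requires $k^j\tilde\varphi_j=0$, and the solutions are
\begin{equation}\label{solj}
\tilde\varphi_j=t^{1/4}\,e^{-\xi K}\,\eta_j^-(x)\,e^{i\mathbf k\cdot\mathbf y}\ ,\qquad\gamma^j\eta_j^-=0\ ,\qquad k^j\eta_j^-=0\ .
\end{equation}
Conversely, $K$ preserves these two algebraic conditions. Hence eq.~\eqref{solj}, with all other components set to zero, is an admissible solution of positive norm. It describes four quartets for $\mathbf k=0$ and three quartets for $\mathbf k\neq0$.

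\subsubsection{\sc Modes with $\Lambda=+1$}

Here $\chi$ and $\varphi_j$ vanish at $z_m$. The matrices $d_j\alpha^{-1}$ are bounded there, so that $\tilde\varphi_j$ also vanishes at $z_m$. With $S=\gamma^i\tilde\varphi_i$, eq.~\eqref{ej} is a closed linear system for the $\tilde\varphi_j$, whose coefficients are integrable near $z_m$. Uniqueness then gives $\tilde\varphi_j=0$ everywhere, and $u=S=0$. Finally, eq.~\eqref{eth} gives $\gamma_r\theta=t^{1/4}e^{-\xi K}\zeta_0$. This is the longitudinal polarization of eq.~\eqref{sol32}, and no new particle emerges.

\subsubsection{\sc Gauge Modes}

We have shown that any admissible mode differs from those just listed by an admissible configuration $d\epsilon$. In the presence of boundaries such configurations might carry a norm, but here they do not. By eq.~\eqref{nester}, it suffices to show that the limits of $\epsilon^\dagger M\epsilon$ at the ends, which exist because $q$ is integrable, are zero.

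Normalizability makes $\alpha\epsilon$ square integrable. Near $z_m$ one has $|\epsilon^\dagger M\epsilon|\le{\rm const}\ \Omega|\epsilon|^2$, and a nonzero limit would make $\int\Omega^2|\epsilon|^2dz$ diverge like $\int dr$. Near the origin
\begin{equation}
\left|\epsilon^\dagger M\epsilon\right|\le{\rm const}\ \left(\Omega\,|\epsilon^+|^2+\Omega\,t^{-1}|\epsilon^-|^2\right).
\end{equation}
The first term tends to zero by the condition~\eqref{bc} on the components of $\varphi_i^+$ orthogonal to $\mathbf k$. The second cannot stay away from zero, since $\int\Omega^2t^{-2}|\epsilon^-|^2dz$ would then diverge like $\int dr/t$.

\subsubsection{\sc The Singlet Quartet of~\cite{I}}

For $\mathbf k=0$, the $\Lambda=-1$ system has the solution $\tilde\varphi_z=\tilde\varphi_j=0$, $\theta=t^{-1/4}\theta_0$, which we have rejected. In the gauge $\zeta=0$ it reads
\begin{equation}
\chi=-\tfrac12\alpha\,\theta\ ,\qquad\gamma_r\varphi_z=-d_z\theta\ ,\qquad\varphi_i=-\tfrac12\gamma_i\,\beta\,\theta\ .
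\end{equation}
The variables $\xi_1^-$ and $\xi_2^-$ of~\cite{I} are $e^{-2A-5C/2}$ times $3\chi+\gamma^i\varphi_i$ and $\chi+\frac15\gamma^i\varphi_i$. They take the values
\begin{equation}
\xi_2^-\propto e^{3\sqrt{10}\,r/8\rho}\left[\sinh\frac r\rho\right]^{-5/8}t^{-1/4}\ ,\qquad\xi_1^-=5\left(1-\frac{t_0}{t}\right)\xi_2^-\ .
\end{equation}
Since $2\sinh^2(r/2\rho)=t\,\sinh(r/\rho)$, this is precisely the singlet zero mode of Section 3.2.2 of~\cite{I}.

That mode was accepted on the basis of a norm inferred from an auxiliary Schr\"odinger system. In the norm~\eqref{Q} defined by the action, the relation $2\chi+\gamma_r\varphi_z+\gamma^i\varphi_i=0$ gives instead
\begin{equation}
q=2|\chi|^2+|\varphi_z|^2+\sum_i|\varphi_i|^2\ \ge\ \tfrac12\,\Omega^2\,t^{-5/2}\,|\theta_0|^2\ ,
\end{equation}
whose integral diverges at both ends. Near the origin $\xi_1^-\sim z^{-5/4}$, a behavior that was rejected in~\cite{I} in the supersymmetric limit, where the norm was computed from the action.

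\subsection{\sc Spin--$\frac12$ Modes from the Dilatino}

Eq.~\eqref{dil} differs from eq.~\eqref{eq32} by the sign of $\Lambda$, and so does its boundary condition. There is consequently one normalizable quartet for each $\mathbf k$,
\begin{equation}\label{soldil}
\hat\lambda=t^{1/4}\,e^{-\xi K}\,\lambda^-(x)\,e^{i\mathbf k\cdot\mathbf y}\ .
\end{equation}
The opposite projection for $\lambda$, also considered in~\cite{I}, replaces $t^{1/4}\lambda^-$ by $t^{-1/4}\lambda^+$ and does not affect the counting.

Summarizing, \emph{up to gauge modes of zero norm, the admissible massless modes are exactly those in eqs.~\eqref{sol32}, \eqref{solj} and \eqref{soldil}.} This proves eq.~\eqref{main1}.

\subsection{\sc Other Ricci--Flat Internal Spaces}

The background remains a solution if $T^5$ is replaced by a compact Ricci--flat spin five--manifold $X$, a generalization suggested in~\cite{II}. The preceding equations then hold with $ik_j\to\nabla_j$ and $K=\gamma_r\slashed\nabla$. Ricci flatness gives $\slashed\nabla\nabla_j\eta=\nabla_j\slashed\nabla\eta$, while $\slashed\nabla(\gamma_j\eta)=2\nabla_j\eta-\gamma_j\slashed\nabla\eta$. Hence $\slashed\nabla^2$ commutes with the maps $\eta\mapsto\nabla_j\eta$ and $\eta\mapsto\gamma_j\eta$, and with their adjoints.

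The equations therefore split into finite--dimensional blocks, labeled by the eigenvalues of $\slashed\nabla^2$. In each block $K$ is Hermitian and commutes with $\Lambda$, and the solution of eqs.~\eqref{eS}--\eqref{ej} proceeds as before. Up to gauge transformations, the admissible massless modes are again those of eqs.~\eqref{sol32}, \eqref{solj} and \eqref{soldil}. Now $\Xi_\mu^+$ and $\lambda^-$ range over \emph{all} spinor harmonics of $X$, and $\eta_j^-$ over \emph{all} divergence--free and $\gamma$--traceless vector--spinor harmonics.

\section{\sc Other Boundary Projections}\label{sec:local}

One might hope to lift the towers by replacing $\Lambda$ with two other constant matrices, $\Lambda_0$ at the origin and $\Lambda_m$ at $z_m$. Following~\cite{bdy}, each of them should be Hermitian, square to one, anticommute with $\gamma^0\gamma_r$, and commute with $\gamma_{\mu\nu}$ and with the ten--dimensional chirality. They need not commute with $\sigma_2$, and so in this section we use the complexified doublet. The Majorana condition restricts them further, but we shall not need it.

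It suffices to consider the helicity--$\frac32$ components of the gravitino. These are gauge invariant, decouple from all other fields by rotational symmetry, and obey eq.~\eqref{eq32}, which can be written as
\begin{equation}
i\partial_0\varphi=\left(-\gamma^0\gamma^bp_b+{\cal M}\right)\varphi\ ,\qquad{\cal M}=i\gamma^0\gamma_r\,{\cal T}\ .
\end{equation}
The two terms anticommute, so that the masses are the moduli of the eigenvalues of ${\cal M}$.

If $\varphi$ and ${\cal T}\varphi$ are square integrable, the derivative of $e^{\xi K}t^{-\Lambda/4}\varphi$ is integrable. Hence $t^{-\Lambda/4}\varphi$ has limits $v_0$ and $v_m$ at the ends, and the boundary conditions are
\begin{equation}\label{bcgen}
\Lambda_0\,v_0=v_0\ ,\qquad\Lambda_m\,v_m=v_m\ .
\end{equation}
They select maximal null subspaces of the boundary form $v^\dagger\gamma^0\gamma_rv$, and thus make ${\cal M}$ self--adjoint. Its spectrum is discrete for each $\mathbf k$, since all solutions of ${\cal T}\varphi=0$ are square integrable.

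\subsection{\sc A Topological Obstruction}

The spinors of a given four--dimensional chirality span $\mathbb C^2\otimes V$, where $V\simeq\mathbb C^8$ consists of two copies of the same $SO(6)$ Weyl spinor. The matrices $\Lambda_m$, $\Lambda$ and $K$ commute with $\gamma_{\mu\nu}$, and therefore act on $V$. Moreover, $\Lambda_m$ is traceless, since it anticommutes with $\gamma^0\gamma_r$. For at least one of the two chiralities, its $+1$ eigenspace $L\subset V$ then has dimension at least four.

For a unit vector $\mathbf n\in S^4$, let $E_{\mathbf n}\subset V$ be the four--dimensional space where $K(\mathbf n)=-1$. These spaces form a bundle $E$ over $S^4$, the sum of two copies of the one--instanton $SU(2)$ bundle. The two copies have the same instanton number, because the two gravitini have the same chirality. Thus $c_2(E)=\pm2$, and $E$ is not trivial.

If $L\cap E_{\mathbf n}$ were zero for all $\mathbf n$, the projection onto $V/L$, whose dimension is at most four, would trivialize $E$. There are consequently a direction $\mathbf n$ and a spinor $v\neq0$ such that
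\begin{equation}
\Lambda_mv=v\ ,\qquad K(\mathbf n)\,v=-v\ .
\end{equation}

\subsection{\sc Arbitrarily Light Gravitini}

By Dirichlet's theorem on simultaneous approximation, there are lattice momenta $\mathbf k_j=\nu_j\mathbf n+\boldsymbol\delta_j$ with $\nu_j\to+\infty$ and $\boldsymbol\delta_j\to0$. Let $f(z)$ be a smooth function, equal to zero for $z<z_m/4$ and to one for $z>z_m/2$. The trial functions
\begin{equation}
\varphi^{(j)}=f\,t^{\Lambda/4}\,e^{\nu_j\xi}\,v\ e^{i\mathbf k_j\cdot\mathbf y}
\end{equation}
satisfy eq.~\eqref{bcgen}, and
\begin{equation}
{\cal T}\varphi^{(j)}=(\partial_zf)\,t^{\Lambda/4}\,e^{\nu_j\xi}\,v\ e^{i\mathbf k_j\cdot\mathbf y}+\xi_zK(\boldsymbol\delta_j)\,\varphi^{(j)}\ .
\end{equation}
Since $\xi$ is strictly increasing, the norm of the first term is exponentially small in $\nu_j$ compared with $\|\varphi^{(j)}\|$. Since $\xi_z$ is bounded on the support of $f$, the norm of the second is at most ${\rm const}\,|\boldsymbol\delta_j|\,\|\varphi^{(j)}\|$. Hence $\|{\cal M}\varphi^{(j)}\|/\|\varphi^{(j)}\|\to0$, and this ratio is an upper bound for the lowest mass with momentum $\mathbf k_j$.

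Summarizing, \emph{for any pair $(\Lambda_0,\Lambda_m)$, infinitely many lattice momenta host a gravitino lighter than any given positive mass.}

This argument does not apply to conditions that relate different points of the torus. For instance, one could require $v(\mathbf y)=\Lambda\,v(-\mathbf y)$ at both ends, imitating the reflection of an $O3$ orientifold. A massless gravitino would then need $\sinh\left(\rho K/t_0\right)v_0=0$, which leaves only $\mathbf k=0$. The results of the next section hold for such conditions as well.

\section{\sc Negative--Norm States}\label{sec:ghost}

Let us fix $\mathbf p\neq0$, $\mathbf k$ and an open interval ${\cal I}\subseteq(0,z_m)$. Consider the smooth data $\varphi_I(z)$ that satisfy the constraint~\eqref{C} and have compact support in ${\cal I}$. Let $n_-({\cal I})$ be the largest dimension of a complex space of such data on which $Q$ is negative definite. We shall prove that
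\begin{equation}\label{index}
n_-({\cal I})=\sum_{z\in{\cal I}}\dim\ker M(z)\ ,
\end{equation}
and evaluate the right--hand side.

\subsection{\sc Solution of the Constraint}

If the $\gamma$--traceless part of $d_T\epsilon$ vanishes at some $z$, then $\epsilon=0$ there. Indeed, suppose that $d_T\epsilon=\gamma_T\eta$ for all $T$, and choose the third axis along $\mathbf p$. The component $T=1$ gives $\eta=\frac12\gamma_r\alpha\epsilon$, and then the component $T=3$ gives $|\mathbf p|\,\epsilon=0$.

The adjoint map $\varphi^\circ\mapsto d_T^\dagger\varphi^\circ_T$ is therefore onto, and has a right inverse ${\cal R}$ that is smooth in $z$ and $\mathbf p$. One can then prescribe $Y$ and $\varphi_z$ freely, and solve the constraint by
\begin{equation}\label{solveC}
\varphi^\circ={\cal R}\left[M\varphi_z-\left(\partial_z-\omega-\tfrac78M\right)Y\right].
\end{equation}
This expression is local in $z$, and does not enlarge supports.

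\subsection{\sc The Zeros of $M$}

The matrix $\tau=\Lambda K/|\mathbf k|$ is traceless, squares to one and commutes with $\Lambda$, $K$ and $P$. For $\mathbf k=0$ it can be defined using any unit vector. Since $P$ anticommutes with $\Lambda$, the eigenvalues of the matrix~\eqref{M} are
\begin{equation}\label{mu}
\mu_{\pm,\tau}=\tfrac12(3a+5c)\pm\sqrt{\mathbf p^2+\left(w-\tau|\mathbf k|\,\xi_z\right)^2}\ ,\qquad\tau=\pm1\ ,
\end{equation}
each with multiplicity four. They are smooth in $z$, and so are the corresponding projectors.

Suppose that $M(z_*)\,v=0$, with $v\neq0$, and apply eq.~\eqref{nester} to the constant spinor $\epsilon=v$. At $z_*$ the configuration $d\epsilon$ has $Y=0$, so that eq.~\eqref{q} gives
\begin{equation}
v^\dagger\,\partial_zM(z_*)\,v=-\sum_T|d_Tv|^2<0\ .
\end{equation}
Each $\mu_{\pm,\tau}$ thus has a strictly negative derivative wherever it vanishes. It has at most one zero, and its signs at the two ends decide whether the zero is present.

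To find these signs, note that
\begin{equation}
\frac{3a+5c}{2\Omega}=\frac12\left(\frac1t+t\right)-\frac1{t_0}\ ,\qquad\frac{\xi_z}{\Omega}=4\rho\,e^{-t_0r/\rho}\ ,
\end{equation}
and that $|\mathbf p|/\Omega\to0$ at both ends. As $r\to\infty$, all four ratios $\mu_{\pm,\tau}/\Omega$ tend to $1-1/t_0<0$. As $r\to0$,
\begin{equation}
\frac{\mu_{+,\tau}}{\Omega}\to+\infty\ ,\qquad\frac{\mu_{-,\tau}}{\Omega}\to4\,\tau\rho\,|\mathbf k|-\frac1{t_0}\ .
\end{equation}
When the last limit is zero, $\mu_{-,+}$ is negative near the origin, since then
\begin{equation}
\frac{\mu_{-,+}}{\Omega}\le t-\frac{1-e^{-t_0r/\rho}}{t_0}=-\frac{r}{2\rho}+O(r^2)\ .
\end{equation}
Therefore the two $\mu_{+,\tau}$ always have a zero, $\mu_{-,-}$ never does, and $\mu_{-,+}$ has one precisely when $\rho|\mathbf k|>1/4t_0=\sqrt{10}/8$. For the whole interval, the sum in eq.~\eqref{index} takes the values in eq.~\eqref{main2}.

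\subsection{\sc Counting the Negative Directions}

Let $z_j$ be the points of ${\cal I}$ where $M$ has a kernel, and let $n$ be the sum in eq.~\eqref{index}.

We first show that $n_-\le n$. The data with $Y(z_j)\perp\ker M(z_j)$ for all $j$ form a subspace of codimension at most $n$. For these data $\epsilon=M^{-1}Y$ is smooth, because the zeros of the eigenvalues are simple, and has compact support. By eq.~\eqref{green}, $d\epsilon$ is orthogonal to all solutions of the constraint, itself included. Hence $\varphi$ has the same norm as $\varphi-d\epsilon$. The latter has $Y=0$, and its norm is non--negative by eq.~\eqref{q}. A negative--definite space meets this subspace only at the origin, and so has dimension at most $n$.

We now construct $n$ negative directions. Choose smooth real functions $f_j$ with disjoint compact supports in ${\cal I}$, such that $f_j=1$ near $z_j$. Choose also a smooth real function $g$ with compact support and unit integral. To any collection of spinors $v_j\in\ker M(z_j)$ we associate
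\begin{equation}\label{trial}
Y=\sum_jf_j(z)\,v_j\ ,\qquad\varphi_z=\frac N\delta\sum_jg\!\left(\frac{z-z_j}{\delta}\right)v_j\ ,
\end{equation}
with $\varphi^\circ$ given by eq.~\eqref{solveC}. Here $N>0$, and $\delta>0$ is small enough that $f_j=1$ on the support of the $j$--th term of $\varphi_z$.

Let $|v|^2=\sum_j|v_j|^2$. The last term in eq.~\eqref{q} integrates to $-2N|v|^2$. Since $M(z)v_j=O(z-z_j)$, the integral of $|M\varphi_z|^2$ is at most ${\rm const}\ N^2\delta\,|v|^2$. Consequently
\begin{equation}
Q(\varphi,\varphi)\le\left(c_1+c_2N^2\delta-2N\right)|v|^2\ ,
\end{equation}
with positive constants $c_1$ and $c_2$ that do not depend on $N$ and $\delta$. For $N=c_1$ and $\delta<1/c_1c_2$, the norm is negative definite on the $n$--dimensional space~\eqref{trial}. This completes the proof of eqs.~\eqref{index} and \eqref{main2}.

\subsection{\sc Consequences}

If $Y$ and $\varphi_z$ are held fixed, the data~\eqref{trial} depend smoothly on $\mathbf p$, and their norm stays negative for nearby momenta. One can thus build a wave packet $f_I$ that satisfies the constraint and has a finite negative norm. Consider the observable
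\begin{equation}
{\cal O}_f=Q(f,\varphi)\ ,
\end{equation}
where $\varphi$ is now the quantum field and $Q$ includes all spatial integrals. By eq.~\eqref{green}, ${\cal O}_f$ is invariant under all gauge transformations, including those that do not vanish at the ends. Its canonical anticommutator does not depend on a gauge choice, and follows from the kinetic term $i\,Q(\varphi,\partial_0\varphi)$. Up to a positive constant,
\begin{equation}
{\cal O}_f\,{\cal O}_f^\dagger+{\cal O}_f^\dagger\,{\cal O}_f=Q(f,f)<0\ .
\end{equation}
No operator on a Hilbert space satisfies this relation (see~\cite{hs} for a general discussion). Reversing the sign of the action does not help, since the helicity--$\frac32$ data have positive norm. Moreover, $f$ vanishes near both ends, so that boundary conditions and fields localized there do not enter the argument.

For $\mathbf k=0$ there are eight negative directions, as many as the initial data of one quartet of Weyl spinors. They are all associated with the point where
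\begin{equation}
\mathbf p^2=\Omega^2\left(\frac1{t_0}-t\right)\left(\frac1{t_0}-\frac1t\right),
\end{equation}
and can be supported in any neighborhood of it. As $\mathbf p\to0$ this point approaches $t=t_0$, or $r\simeq1.49\,\rho$. This is the point $r_0$ where the Schr\"odinger system of~\cite{I} has an apparent singularity, which thus acquires a gauge--invariant meaning.

For $\mathbf k=0$, the problem contains no parameter other than $|\mathbf p|z_0$. When this is of order one, the negative--norm data can be chosen to vary over proper distances of order $\ell=(2H\rho^5)^{1/4}$, the length scale of the interval, in a region where the curvature is of order $\ell^{-2}$. For large $\ell$ and a large torus, they lie within the regime of validity of supergravity.

The proof of eq.~\eqref{index} only used eqs.~\eqref{bgeq}, and also applies to the supersymmetric limit $\rho\to\infty$, where $c=-a=w$. For $\mathbf k=0$ the eigenvalues~\eqref{mu} become $w\pm\sqrt{w^2+\mathbf p^2}$ and never vanish, so that the norm is non--negative. The negative quartet is thus an effect of supersymmetry breaking. For $\mathbf k\neq0$, one eigenvalue does have a zero even in this limit, but only at $r<1/2|\mathbf k|\le R/2$. That region lies within one torus radius of the smeared orientifold identified in~\cite{I,orient}.

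\section{\sc Conclusions}\label{sec:concl}

We have solved the massless Fermi equations in the vacua of~\cite{I} at all Kaluza--Klein levels. The modes are collected in Table~\ref{tab}, and after our rescaling they all have the profile $t^{1/4}e^{-\xi K}$. For $\mathbf k=0$ they are the fermions of $N=4$ supergravity with \emph{four} vector multiplets. Each nonzero lattice momentum adds the fermions of $N=4$ supergravity with \emph{three} vector multiplets. No other constant Lorentz--invariant projection yields a finite number of light fields, as a consequence of the chirality of the type--IIB theory.

\begin{table}[ht]
\centering
\begin{tabular}{||l c c c c c||}
\hline
10D origin & Helicity & Eq. & $\mathbf k=0$ in~\cite{I} & $\mathbf k=0$ & Each $\mathbf k\neq0$\\
\hline\hline
$\psi_\mu$ & $\pm3/2$ & \eqref{sol32} & 4 & 4 & 4\\
$\lambda$ & $\pm1/2$ & \eqref{soldil} & 4 & 4 & 4\\
$\psi_i$, $\gamma$--traceless & $\pm1/2$ & \eqref{solj} & 16 & 16 & 12\\
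$\psi_M$, remaining components & $\pm1/2$ & --- & 4 & 0 & 0\\
\hline
\end{tabular}
\caption{Numbers of massless Weyl fields of finite positive norm, for identical $\Lambda$ projections at the two ends.}
\label{tab}
\end{table}

We have also shown that the gravitino norm is indefinite on gauge--invariant data in the interior, and that its negative directions are counted by the zeros of the matrix $M$. Non--local boundary conditions can remove the tower of massless gravitini, but no boundary condition removes these directions. The classical stability of the bosonic sectors examined in~\cite{II} therefore does not suffice to make these backgrounds consistent quantum vacua.

Our results concern the linearized two--derivative theory. We have not determined the massive spectrum of the coupled spin--$\frac12$ sector, nor the time evolution of the negative--norm data, both of which depend on boundary conditions. It would be interesting to derive the counterpart of eq.~\eqref{index} for the Dudas--Mourad vacuum with non--linear supersymmetry, where a goldstino is already present in ten dimensions.

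\appendix

\section{\sc The Gravitino Equation in Components}\label{app}

In this Appendix $\bar\alpha=a-w\Lambda$ and $\bar\beta=c+w\Lambda$, so that $\alpha\gamma_\mu=\gamma_\mu\bar\alpha$ and $\beta\gamma_\mu=\gamma_\mu\bar\beta$.

\subsection{\sc Flux Couplings and Gauge Invariance}\label{app:gauge}

The flux term in $d_N$ is $\frac12w\,s_N\gamma_N\gamma_r\Lambda$, with $s_\mu=s_z=1$ and $s_i=-1$. Since $\sum_Ns_N=0$, its contribution to $\frac12\gamma^{MNP}F_{NP}$ is
\begin{equation}
\frac w2\sum_P\left(s_M+s_P\right)\gamma^{MP}\gamma_r\Lambda\,\varphi_P=\frac w2\left(\gamma^M\Lambda\gamma_r\gamma^P-\gamma^P\Lambda\gamma_r\gamma^M\right)\varphi_P\ .
\end{equation}
This is the coupling given in Appendix A.1 of~\cite{I}.

For $\varphi_M=d_M\epsilon$ the field strength is
\begin{equation}
\begin{gathered}
F_{\mu\nu}=-\tfrac12\gamma_{\mu\nu}\,\alpha\bar\alpha\,\epsilon\ ,\qquad
F_{\mu i}=-\tfrac12\gamma_\mu\gamma_i\,c\,\alpha\,\epsilon\ ,\qquad
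F_{ij}=-\tfrac12\gamma_{ij}\,\beta^2\epsilon\ ,\\
F_{z\mu}=\tfrac12\gamma_\mu\gamma_r\left(\alpha_z-w\Lambda\alpha\right)\epsilon\ ,\qquad
F_{zi}=\tfrac12\gamma_i\gamma_r\left(\beta_z+(c-a)\beta\right)\epsilon\ .
\end{gathered}
\end{equation}
The conditions $\gamma^MF_{MN}=0$ then reduce to
\begin{equation}
\alpha_z-w\Lambda\alpha=-\alpha\left(3\bar\alpha+5c\right),\qquad
\beta_z+(c-a)\beta=-4\left(c\,\alpha+\beta^2\right),\qquad
3\alpha\bar\alpha+10\,c\,\alpha+5\beta^2=0\ ,
\end{equation}
which are equivalent to eqs.~\eqref{bgeq}.

\subsection{\sc The Constraint}\label{app:constraint}

The constraint is $\frac12\gamma^{IJ}F_{IJ}=0$. Let $Y_1=\gamma_r\gamma^b\varphi_b$ and $Y_2=\gamma_r\gamma^i\varphi_i$, and let $\pi_T=(p_b,\xi_zk_i)$. The terms with and without an index $z$ are
\begin{align}
\gamma_r\gamma^TF_{zT}&=\left(\partial_z-\tfrac12w\Lambda-a-\tfrac52c\right)Y_1+\left(\partial_z+\tfrac12w\Lambda-2a-\tfrac32c\right)Y_2-M\varphi_z\ ,\\
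\tfrac12\gamma^{TU}F_{TU}&=\tfrac12\left(2\bar\alpha+5\bar\beta\right)Y_1+\tfrac12\left(3\alpha+4\beta\right)Y_2-\left(P+\xi_zK\right)Y-i\pi^T\varphi_T\ .
\end{align}
Their sum is
\begin{equation}
\left(\partial_z-P-\xi_zK\right)Y+w\Lambda\,Y_1+\tfrac12(c-a)\,Y_2-M\varphi_z-i\pi^T\varphi_T\ .
\end{equation}
Since $d_T^\dagger\varphi_T=-i\pi^T\varphi_T+\frac12\alpha Y_1+\frac12\beta Y_2$, this equals $(\partial_z-\omega-M)Y-M\varphi_z+d_T^\dagger\varphi_T$. Finally, $d_T^\dagger\varphi_T=d_T^\dagger\varphi_T^\circ+\frac18MY$ gives eq.~\eqref{C}.

\subsection{\sc Spin--$\frac32$ and Spin--$\frac12$ Equations}\label{app:modes}

If only $\varphi_\mu$ is present, with $\gamma^\mu\varphi_\mu=\partial^\mu\varphi_\mu=0$, the components $N=z,i$ of $\gamma^MF_{MN}$ vanish identically. For $N=\nu$,
\begin{equation}
\gamma_r\gamma^MF_{M\nu}=\left(\gamma_r\slashed\partial+\alpha+\partial_z+\omega+\tfrac52\beta+\xi_zK\right)\varphi_\nu\ ,
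\end{equation}
and $\alpha+\omega+\frac52\beta=-w\Lambda$ leads to eq.~\eqref{eq32}.

For the massless spin--$\frac12$ modes, the gauge invariance of the equations allows one to take $\varphi_\mu=\partial_\mu\gamma_r\theta$ and $\varphi_{z,i}=\tilde\varphi_{z,i}$. The field strength is then
\begin{equation}
\begin{gathered}
F_{\mu\nu}=\tfrac12\left(\gamma_\mu\partial_\nu-\gamma_\nu\partial_\mu\right)\alpha\,\theta\ ,\qquad
F_{\mu z}=\partial_\mu\left(\tilde\varphi_z-d_z\gamma_r\theta\right)+\tfrac12\gamma_\mu\,\alpha\,u\ ,\\
F_{\mu i}=\partial_\mu\left(\tilde\varphi_i-d_i\gamma_r\theta\right)+\tfrac12\gamma_\mu\gamma_r\,\alpha\,\tilde\varphi_i\ ,\\
F_{zi}=\left(d_z+c-a\right)\tilde\varphi_i-d_i\tilde\varphi_z\ ,\qquad
F_{ij}=d_i\tilde\varphi_j-d_j\tilde\varphi_i\ .
\end{gathered}
\end{equation}
Using the massless Dirac equation and $\gamma^id_i\gamma_r=\frac52\beta-\xi_zK$, one obtains
\begin{align}
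\gamma^MF_{M\nu}&=\partial_\nu\left[\left(\partial_z-w\Lambda-\xi_zK\right)\theta-u-S\right]+\tfrac12\gamma_\nu\gamma_r\,\alpha\,(u-S)\ ,\label{A1}\\
\gamma^MF_{Mz}&=\left(2\alpha+\tfrac52\beta-\xi_zK\right)u-\left(\partial_z+\omega+c-a\right)S\ ,\label{A2}\\
\gamma_r\gamma^MF_{Mj}&=\left(\partial_z+w\Lambda+\xi_zK\right)\tilde\varphi_j-i\xi_zk_j\gamma_r\,(u+S)+\tfrac12\gamma_j\,\beta\,(S-u)\ ,\label{A3}
\end{align}
where the last line uses $2\alpha+\omega+c-a+\frac32\beta=w\Lambda$.

A component of eq.~\eqref{A1} transverse to the momentum gives $u=S$, since $\alpha$ is invertible. The remaining components then give eq.~\eqref{eth}. Eq.~\eqref{A2} becomes eq.~\eqref{eS}, because $2\alpha+\frac52\beta-\omega-c+a=4(a+c)-w\Lambda$, and eq.~\eqref{A3} becomes eq.~\eqref{ej}.

\end{document}
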